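\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\title[Large friction limit for general data]{Large friction limit of pressureless Euler equations with Coulomb and Riesz forces for general data}
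\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We justify the large friction limit from pressureless Euler equations with alignment and repulsive Riesz forces to the aggregation equation. The result holds in every dimension and for every locally integrable Riesz potential, including the Coulomb one. No regularity of the limit is assumed, the solutions may be measures, and the initial energy may be as large as $o(1/\e)$. Along subsequences, the densities converge strongly in the energy space to a global weak solution. In particular, we obtain the three-dimensional high-field limit of the Vlasov--Poisson--Fokker--Planck system for general data. The proof tests the momentum equation with an optimal transport map. It rests on a new inequality which bounds the short-range interaction energy by the work of the repulsive force along that map.
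\end{abstract}

\maketitle

\section{Introduction}

We study the limit $\e\to0$ in the following pressureless Euler system in $\R^d$, $d\ge1$:
\begin{equation}\label{euler}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\e\pa_t(\rho u)+\e\nabla\cdot(\rho u\otimes u)=-\gamma\rho u-(\nabla W\star\rho)\rho+\rho\int\phi(x-y)(u(y)-u(x))\,d\rho(y).
\end{aligned}
\end{equation}
The density $\rho$ is a probability measure at each time, $u$ is the velocity, and $\gamma>0$ is the friction coefficient. The communication weight $\phi\ge0$ is even, bounded and continuous. The potential is repulsive and singular at the origin:
\[
W=g+V,\qquad g(x)=\frac{1}{s|x|^{s}}\quad\text{if }0<s<d,\qquad g(x)=-\log|x|\quad\text{if }s=0.
\]
Here $V\in\cC^1(\R^d)$ is even, has bounded gradient, and may be attractive. The Coulomb case is $s=d-2$.

The system \eqref{euler} is the mono-kinetic form, for $\Theta=0$, of the kinetic equation
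\begin{equation}\label{kinetic}
\e(\pa_tf+v\cdot\nabla_xf)+\nabla_v\cdot\Big(\Big(-\gamma v-\nabla W\star\rho+\iint\phi(x-y)(w-v)f(y,w)\,dydw\Big)f\Big)=\Theta\Delta_vf,
\end{equation}
where $\rho=\int f\,dv$ and $\Theta\ge0$. For general $f$ and $\Theta$, the density and the mean velocity solve \eqref{euler} with an extra term $\e\nabla\cdot R$ on the left, where $R=\int(v-u)\otimes(v-u)f\,dv\ge0$. We allow such a stress throughout, so our results cover both equations. For the Coulomb force and $\Theta>0$, the limit $\e\to0$ is known as the high-field limit of the Vlasov--Poisson--Fokker--Planck system. In all cases the expected limit is the aggregation equation
\begin{equation}\label{agg}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad \gamma\rho u=-(\nabla W\star\rho)\rho+\rho\int\phi(x-y)(u(y)-u(x))\,d\rho(y).
\end{equation}
For $V=\phi=0$ and $s>d-2$, this is the porous medium equation with fractional pressure \cite{CV11}.

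Two approaches to this limit are available. The first is the relative entropy, or modulated energy, method. Choi \cite{Choi} used it to derive \eqref{agg} from \eqref{euler} with a rate, for regular and Coulomb potentials and large $\gamma$. Choi and Jeong \cite{CJ21} treated $d-2<s<d$. See \cite{CPW20,LT17} for flows with pressure and \cite{CC20,GNPS05} for kinetic equations. In these works the limit is a strong solution, typically with a Lipschitz velocity field, and the initial modulated energy must tend to zero.

The second approach is compactness, which asks nothing of the limit. It has been carried out for regular potentials \cite{FS15,FST16,Jab00}. For the Coulomb force it is due to Nieto, Poupaud and Soler \cite{NPS01} when $d=1$, and to Goudon, Nieto, Poupaud and Soler \cite{GNPS05} when $d=2$; see also \cite{Pou02}. For $d\ge3$, the result of \cite{GNPS05} requires a smooth limit.

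The obstruction is visible in the weak form of the singular force. As in the theory of vortex sheets \cite{Del91,Sch95}, one symmetrizes $-\int\xi\cdot(\nabla g\star\rho)\,d\rho$ and obtains
\begin{equation}\label{defB}
B(\rho;\xi):=\frac12\iint\frac{(\xi(x)-\xi(x'))\cdot(x-x')}{|x-x'|^{s+2}}\,d\rho(x)d\rho(x').
\end{equation}
For Lipschitz $\xi$ the integrand is of size $|x-x'|^{-s}$. When $s=0$ it is bounded, and one can pass to the limit as soon as atoms are excluded. When $s>0$ it is exactly as singular as the energy. An energy bound then leaves room for a defect measure, and there is no pressure to control it. Such a defect is, for instance, built into the measure-valued solutions of \cite{GRSW26}.

We prove that the defect vanishes, for all $d\ge1$ and $0\le s<d$. This yields the large friction limit globally in time, for every $\gamma>0$ and every limiting initial measure with finite second moment. To our knowledge, no result of this kind was known for the Coulomb force in dimension $d\ge3$. We do not prove that weak solutions of \eqref{agg} are unique, so in general the convergence is along subsequences. In the Coulomb case the whole family converges whenever a strong solution exists, even if the initial energies do not converge.

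Our strategy is to test the momentum equation, at each time, with the optimal transport map from $\rho$ to a fixed bounded density. This map is bounded and monotone. Hence the convective term and $R$ have a sign, the remaining terms are bounded, and we gain control of the nonnegative quantity \eqref{defB} with $\xi$ equal to the map. This part has clear precedents. The second-order inequality for the Wasserstein distance is due to Carrillo, Choi and Tse \cite{CCT19} for Lipschitz flows. Pairing positive tensors with Brenier maps, and the positivity of the stress of a repulsive force, underlie Serre's compensated integrability \cite{Ser18,Ser19}, recently applied to the Vlasov--Poisson system in \cite{Kat26,Wang26}. Serre's inequalities bound a determinant. What we need, and what is new here, is a lower bound for \eqref{defB} by a superlinear power of the short-range energy, valid for all measures of finite energy (Proposition \ref{prop_static}). Its proof uses a dichotomy between spread and flat configurations, in the spirit of the broad--narrow analysis of Bourgain and Guth \cite{BG11}.

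We write $d_p$ for the $p$-Wasserstein distance, $\cP_2$ for the probability measures with finite second moment, endowed with $d_2$, and $\|u\|_\rho$ for the norm of $u$ in $L^2(\rho)$. Subscripts $t$ indicate time. Basic facts on optimal transport are taken from \cite{AGS08}. The letters $C,c$ denote positive constants independent of $\e$. We fix the exponents
\[
k:=\lfloor s\rfloor+1\le d,\qquad q:=1+\frac1k,\qquad \beta:=\frac{s+1}{q}-s=\frac{k-s}{k+1}>0.
\]

Section \ref{sec_res} contains the definitions and the main results. The inequality for optimal plans is proved in Section \ref{sec_ot}, and it is turned into a space-time estimate in Section \ref{sec_st}. Section \ref{sec_lim} establishes the large friction limit. Section \ref{sec_id} deals with the initial layer and the identification of the limit.

\section{Main results}\label{sec_res}

We denote the interaction energy and the alignment dissipation by
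\[
\cU(\rho):=\frac12\iint W(x-y)\,d\rho(x) d\rho(y),\qquad \cA:=\frac12\iint\phi(x-y)|u(x)-u(y)|^2\,d\rho(x) d\rho(y).
\]
The nonsingular forces are collected in
\[
F=F[\rho,u]:=-\nabla V\star\rho+\int\phi(\cdot-y)(u(y)-u(\cdot))\,d\rho(y),\qquad \|F\|_\rho\le\|\nabla V\|_{L^\infty}+2\|\phi\|_{L^\infty}\|u\|_\rho .
\]
If $\rho\in\cP_2$ and $\cU(\rho)<\infty$, then $\rho$ has no atoms and \eqref{defB} converges absolutely for Lipschitz $\xi$. For a difference $\mu$ of two such measures, $\|\mu\|_g^2:=\iint g(x-y)\,d\mu d\mu$ is a positive multiple of $\|\mu\|^2_{\dot H^{(s-d)/2}}$.

Fix $T\in(0,\infty)$ and $\theta\ge0$. The parameter $\theta$ accounts for heating: it equals $0$ for \eqref{euler} and $d\Theta$ for \eqref{kinetic}.

\begin{definition}\label{def_diss}
A pair $(\rho,u)$ is a dissipative solution of \eqref{euler} with initial energy $E_0\in\R$ if there are a measurable family $R_t$ of positive semidefinite matrix-valued measures and a function $\cK\in L^\infty(0,T)$ such that:
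\begin{itemize}
\item[(i)] $\rho\in\cC([0,T];\cP_2)$, $\cU(\rho)\in L^\infty(0,T)$, and $\cK\ge\frac\e2\big(\|u\|_\rho^2+\tr R(\R^d)\big)$ a.e.;
\item[(ii)] the continuity equation holds in distributions, and for all $\xi\in\cC_c^\infty(\R^d;\R^d)$, in $\mathcal D'(0,T)$,
\begin{equation}\label{mom}
\e\frac{d}{dt}\int\xi\cdot u\,d\rho-\e\int\nabla\xi:d(\rho u\otimes u+R)+\gamma\int\xi\cdot u\,d\rho=B(\rho;\xi)+\int\xi\cdot F\,d\rho;
\end{equation}
\item[(iii)] the energy $\cE:=\cK+\cU(\rho)$ satisfies $\operatorname{ess\,lim\,sup}_{t\to0}\cE(t)\le E_0$ and, for a.e.\ $t_1<t_2$,
\[
\cE(t_2)+\int_{t_1}^{t_2}\Big(\frac{2\gamma}{\e}\cK+\cA\Big)dt\le\cE(t_1)+\theta(t_2-t_1).
\]
\end{itemize}
\end{definition}

This class contains the finite-energy weak solutions of \eqref{euler} that obey the energy equality or inequality (iii), with $R=0$. It also contains the moments of finite-energy classical solutions of \eqref{kinetic}, with $\cK=\frac\e2\iint|v|^2f$. See Remarks \ref{rmk_vpfp} and \ref{rmk_exist} for global existence.

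\begin{definition}\label{def_weak}
A pair $(\rho,u)$ is a weak solution of \eqref{agg} if:
\begin{itemize}
\item[(i)] $\rho\in\cC([0,T];\cP_2)$, both $\cU(\rho)$ and $\|u\|_\rho$ belong to $L^1(0,T)$, and $\|u\|_\rho\in L^2(\tau,T)$ for all $\tau>0$;
\item[(ii)] the continuity equation holds in distributions, and \eqref{mom} holds with $\e=0$;
\item[(iii)] for a.e.\ $t_1\in(0,T)$ and all $t_2\in(t_1,T]$,
\begin{equation}\label{enlim}
\cU(\rho_{t_2})+\int_{t_1}^{t_2}\big(\gamma\|u\|_\rho^2+\cA\big)\,dt\le\cU(\rho_{t_1})+\theta(t_2-t_1).
\end{equation}
\end{itemize}
\end{definition}

Our first result is the large friction limit for general data.

\begin{theorem}\label{thm_lim}
Let $d\ge1$, $0\le s<d$ and $\gamma>0$. For $\e\in(0,1]$, let $(\rho^\e,u^\e)$ be dissipative solutions of \eqref{euler} with initial energies $E_0^\e$. Assume that, as $\e\to0$,
\begin{equation}\label{data}
\rho_0^\e\to\rho_0\ \text{narrowly},\qquad \sup_\e\int|x|^2\,d\rho_0^\e<\infty,\qquad \e E_0^\e\to0 .
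\end{equation}
Then every sequence $\e\to0$ has a subsequence along which
\[
\sup_{0\le t\le T}d_1(\rho_t^\e,\rho_t)\to0,\qquad\int_0^T\Big(\|\rho^\e_t-\rho_t\|_g^{2q}+|\cU(\rho_t^\e)-\cU(\rho_t)|^q+\cK^\e(t)\Big)\,dt\to0,
\]
and $\rho^\e u^\e\to\rho u$ narrowly on $[\tau,T]\times\R^d$ for every $\tau>0$. Here $(\rho,u)$ is a weak solution of \eqref{agg} with initial datum $\rho_0$.
\end{theorem}

The datum $\rho_0$ may have infinite energy, and may for example be a Dirac mass. Our second result concerns bounded $\rho_0$. It shows that any excess of initial energy, kinetic or potential, is lost instantaneously. By a \emph{strong solution} of \eqref{agg} we mean, as in \cite{Choi}, one with a Lipschitz velocity. Precisely, we require that $\bar\rho\in\cC([0,T];\cP_2)\cap L^\infty(\R^d\times(0,T))$ and $\bar u\in L^\infty(0,T;W^{1,\infty})$ satisfy the continuity equation, and that $\gamma\bar u=-\nabla g\star\bar\rho+F[\bar\rho,\bar u]$ on $\R^d$ for a.e.\ $t$.

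\begin{theorem}\label{thm_id}
Let $\theta=0$, and let $\rho_0$ be a bounded probability density with compact support.
\begin{itemize}
\item[(i)] For $0\le s<d$, every weak solution of \eqref{agg} with datum $\rho_0$ satisfies \eqref{enlim} with $t_1=0$.
\item[(ii)] Let $d\ge3$, $s=d-2$, and let $\nabla V$ and $\phi$ be Lipschitz. If \eqref{agg} has a strong solution on $[0,T]$ with datum $\rho_0$, then it is the only weak solution. Hence, under \eqref{data}, the whole family converges to it in the sense of Theorem \ref{thm_lim}.
\end{itemize}
\end{theorem}

Theorem \ref{thm_lim} follows from a space-time estimate of Morawetz type, which does not use the energy inequality. Set
\[
\Gamma_r(\rho):=(\rho\otimes\rho)\{|x-x'|<r\},\qquad \cM(\rho):=\sup_{r>0}r^{-s-1}\Gamma_r(\rho)^q .
\]
Finite energy only gives $\Gamma_r\le Cr^s$ for small $r$, whereas $\cM<\infty$ gives $\Gamma_r\le Cr^{s+\beta}$.

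\begin{theorem}\label{thm_st}
Let $\e>0$ and $\gamma\ge0$, and let $(\rho,u)$ satisfy {\rm(i)} and {\rm(ii)} of Definition \ref{def_diss}. Then, with $C=C(d,s)$,
\[
\int_0^T\cM(\rho_t)\,dt\le C\Big(\e\esssup_{(0,T)}\|u\|_\rho+(\gamma+\|\phi\|_{L^\infty})\int_0^T\|u\|_\rho\,dt+T\|\nabla V\|_{L^\infty}\Big).
\]
\end{theorem}

\begin{remark}\label{rmk_vpfp}
Let $d=3$, $s=1$, $V=\phi=0$ and $\Theta>0$. Then \eqref{kinetic} is the Vlasov--Poisson--Fokker--Planck system, which has global smooth solutions for smooth compactly supported data \cite{Bou93}. Theorem \ref{thm_lim} gives the high-field limit for any family of these satisfying \eqref{data}. Since $q=3/2$, the electric fields $-\nabla g\star\rho^\e$ converge strongly in $L^3(0,T;L^2)$ along the subsequence. By Lemma \ref{lem_unif} they are also bounded in $L^3(0,T;H^\alpha)$ for $0\le\alpha<1/6$. Indeed,
\[
\|\nabla g\star\rho\|^2_{\dot H^\alpha}=c\iint|x-x'|^{-1-2\alpha}\,d\rho d\rho\le C\big(1+\cM(\rho)^{2/3}\big).
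\]
\end{remark}

\begin{remark}
The condition $\e E_0^\e\to0$ cannot be relaxed to boundedness of $\e E_0^\e$. Take $u_0^\e=e/\e$ with a constant vector $e\neq0$. The total momentum is then $\e^{-1}\exp(-\gamma t/\e)\,e$, so the center of mass moves by $e/\gamma$ in a time of order $\e$. On the other hand, weak solutions of \eqref{agg} conserve the center of mass.
\end{remark}

\section{Optimal plans and the interaction energy}\label{sec_ot}

We first isolate the short-range part of the energy. For $0<\ell\le1$, write $g(\ell)$ for the value of $g$ on $\{|x|=\ell\}$ and set
\[
S_\ell(\rho):=\frac12\iint_{|x-x'|<\ell}\big(g(x-x')-g(\ell)+|x-x'|^{-s}\big)\,d\rho d\rho,\qquad
\cU^\ell(\rho):=\frac12\iint\big(\min\{g,g(\ell)\}+V\big)(x-x')\,d\rho d\rho .
\]
The functional $S_\ell$ is narrowly lower semicontinuous, and the kernel of $\cU^\ell$ is Lipschitz. We have
\begin{equation}\label{split}
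0\le\cU-\cU^\ell\le S_\ell,\qquad S_1\le C(1+\cU-\cU^1),\qquad|\cU^\ell(\rho)-\cU^\ell(\rho')|\le C\ell^{-s-1}d_1(\rho,\rho').
\end{equation}
Moreover, $2S_\ell=\ell^{-s}\Gamma_\ell+(1+s)\int_0^\ell r^{-s-1}\Gamma_r\,dr$ by Fubini's theorem. Therefore
\begin{equation}\label{SM}
S_\ell(\rho)\le C\ell^\beta\Big(\sup_{r\le\ell}r^{-s-1}\Gamma_r(\rho)^q\Big)^{1/q}\le C\ell^\beta\cM(\rho)^{1/q}.
\end{equation}

Let $\pi$ be an optimal plan for $d_2$. It is concentrated on the graph of the subdifferential of a convex function $\Psi$. For a measure $0\le\nu\le\pi$ and $r\in(0,\infty]$, define
\[
\cB_r(\nu):=\frac12\iint_{0<|x-x'|<r}\frac{(y-y')\cdot(x-x')}{|x-x'|^{s+2}}\,d\nu(x,y)d\nu(x',y'),\qquad\cB:=\cB_\infty .
\]
The integrand is nonnegative, so $\cB_r(\nu)$ increases with $r$ and with $\nu$. If $\pi$ is induced by a map $\cT$, then $\cB(\pi)=B(\rho;\cT)$.

\begin{proposition}\label{prop_static}
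Let $\rho,\sigma\in\cP_2$ with $\cU(\rho)<\infty$. Suppose that the orthogonal projection of $\sigma$ onto every $k$-dimensional subspace has a density bounded by $A$. Let $\pi$ be an optimal plan from $\rho$ to $\sigma$. Then, with $C=C(d,s)$,
\begin{equation}\label{key}
\Gamma_r(\rho)^q\le CA^{1/k}r^{s+1}\cB_r(\pi)\qquad\text{for all }r>0.
\end{equation}
\end{proposition}

\begin{proof}
After dilating $y$ by the factor $A^{1/k}$, we may assume $A=1$. Put $n:=k-1=\lfloor s\rfloor$. We call $\nu$ an \emph{$(m,r)$-piece} if $0\le\nu\le\pi$, $\nu$ has mass $m>0$, and its first marginal is concentrated in a closed ball of radius $r$. The heart of the proof is that every $(m,r)$-piece satisfies
\begin{equation}\label{local}
\cB(\nu)\ge\lambda_0\,m^{q+1}r^{-s-1},\qquad\lambda_0=\lambda_0(d,s)>0 .
\end{equation}
Step A treats pieces that are not concentrated near an $n$-plane. Step B shows that a piece violating \eqref{local} contains a much smaller piece which violates it more strongly and has almost the same $n$-dimensional density. Step C derives a contradiction from this.

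\medskip
{\bf Step A.} \emph{Let $\delta,w\in(0,1)$, and let $\nu$ be an $(m,r)$-piece with $\nu\{\dist(x,H)>wr\}\ge\delta m$ for every affine $n$-plane $H$. Then}
\begin{equation}\label{broad}
\cB(\nu)\ge c\,\delta^kw\,m^{q+1}r^{-s-1}.
\end{equation}

For points $p=(x,y)$ and $p'=(x',y')$ of the graph of $\pa\Psi$, set
\[
D(p,p'):=(y-y')\cdot(x-x'),\qquad b(p,p'):=\Psi(x')-\Psi(x)-y\cdot(x'-x).
\]
By convexity $b\ge0$, and $b(p,p')+b(p',p)=D(p,p')$. For three points $p,p_0,p_j$ of the graph we have the identity
\[
(y-y_0)\cdot(x_j-x_0)=b(p_0,p_j)-b(p,p_j)+b(p,p_0).
\]
Consequently,
\begin{equation}\label{three}
|(y-y_0)\cdot(x_j-x_0)|\le D(p_0,p_j)+D(p,p_j)+D(p,p_0).
\end{equation}

Draw $p,p_0,\dots,p_k$ independently with law $\nu/m$. Put $\bar D:=\bE D(p,p_0)$, and note that $\bar D\le2(2r)^{s+2}m^{-2}\cB(\nu)$. By \eqref{three}, the random variable
\[
\Lambda:=\sum_{j=1}^k|(y-y_0)\cdot(x_j-x_0)|
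\]
has mean at most $3k\bar D$. Let $\mathcal G$ be the event that, for each $j=1,\dots,k$, the point $x_j$ is at distance more than $wr$ from the affine span of $x_0,\dots,x_{j-1}$. Each of these spans lies in an $n$-plane, so $\mathcal G$ has probability at least $\delta^k$.

Take any $h>6k\delta^{-k}\bar D$. We can then fix $(p_0,\dots,p_k)$ in $\mathcal G$ so that the mean of $\Lambda$ over $p$ is at most $h/2$. The second marginal of $\nu$ is at most $\sigma$, so Markov's inequality gives
\[
\frac m2\le\sigma\big\{y:\ |(y-y_0)\cdot(x_j-x_0)|\le h\ \text{ for }j=1,\dots,k\big\}.
\]
The vectors $x_j-x_0$ generate a parallelepiped of $k$-volume at least $(wr)^k$. Hence the set above projects, in their linear span, onto a set of $k$-volume at most $(2h/(wr))^k$. The assumption on $\sigma$ yields $m/2\le(2h/(wr))^k$. Thus $\bar D\ge c\delta^kwr\,m^{1/k}$, and \eqref{broad} follows.

\medskip
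{\bf Step B.} \emph{There are $\lambda_0>0$ and $C_0$, with $C_0\lambda_0^{1/(8k)}\le1/2$, such that the following holds for $0<\lambda\le\lambda_0$. If $\nu$ is an $(m,r)$-piece with $\cB(\nu)\le\lambda m^{q+1}r^{-s-1}$, then there is an $(\tilde m,\tilde r)$-piece $\tilde\nu\le\nu$ with}
\begin{equation}\label{increment}
\tilde r=\lambda^{1/4}r,\qquad\frac{\tilde m}{\tilde r^n}\ge\big(1-C_0\lambda^{1/(8k)}\big)\frac m{r^n},\qquad\cB(\tilde\nu)\le\frac\lambda2\,\tilde m^{q+1}\tilde r^{-s-1}.
\end{equation}

Set $\delta:=\lambda^{1/(8k)}$ and $w:=\lambda^{1/2}$. For small $\lambda_0$ we have $c\delta^kw=c\lambda^{5/8}>\lambda$, so \eqref{broad} fails. By Step A there is an $n$-plane $H$ such that the restriction $\nu'$ of $\nu$ to $\{\dist(x,H)\le wr\}$ has mass at least $(1-\delta)m$.

For $z\in H$, let $\nu_z$ be the restriction of $\nu'$ to $\{|x-z|\le\tilde r\}$, and let $m_z$ be its mass. We integrate in $z$ with respect to Lebesgue measure on $H$, which is the counting measure if $n=0$. Let $\omega_n$ be the volume of the unit $n$-ball, with $\omega_0=1$. A point $x$ with $\dist(x,H)\le wr=\lambda^{1/4}\tilde r$ satisfies $|x-z|\le\tilde r$ for a set of $z$ whose measure lies between $(1-\lambda^{1/2})^{n/2}\omega_n\tilde r^n$ and $\omega_n\tilde r^n$. With $a:=\lambda m^qr^{-s-1}$, we obtain
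\[
\int_Hm_z\,dz\ge(1-\delta)(1-\lambda^{1/2})^{n/2}\,\omega_n\tilde r^n\,m,\qquad\int_H\cB(\nu_z)\,dz\le\omega_n\tilde r^n\cB(\nu)\le\omega_n\tilde r^n\,am .
\]
Also, $\nu_z=0$ for $z$ outside a set of measure at most $\omega_n(r+\tilde r)^n$. Since $\lambda^{1/4}\le\delta$, some $z$ satisfies
\[
m_z-\frac\delta a\cB(\nu_z)\ge\Big((1-\delta)(1-\lambda^{1/2})^{n/2}-\delta\Big)\Big(\frac{\tilde r}{r+\tilde r}\Big)^nm\ge(1-C_0\delta)\Big(\frac{\tilde r}r\Big)^nm ,
\]
where $C_0=C_0(n)$. We decrease $\lambda_0$ so that $C_0\delta\le1/2$ and $\delta\le1/8$, and take $\tilde\nu:=\nu_z$. The last display gives the second claim in \eqref{increment}, and also $\cB(\tilde\nu)\le a\tilde m/\delta$. Now
\[
s+1-nq=s+1-k+\frac1k\ge\frac1k,\qquad\Big(\frac{\tilde r}r\Big)^{1/k}=\delta^2.
\]
Therefore
\[
\frac{\cB(\tilde\nu)\,\tilde r^{s+1}}{\tilde m^{q+1}}\le\frac\lambda\delta\Big(\frac m{\tilde m}\Big)^q\Big(\frac{\tilde r}r\Big)^{s+1}\le\frac{2^q\lambda}\delta\Big(\frac{\tilde r}r\Big)^{s+1-nq}\le4\lambda\delta\le\frac\lambda2 .
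\]

\medskip
{\bf Step C.} Since $\cU(\rho)<\infty$, the measure $\rho$ has no atoms and $\int|x-x'|^{-s}d\rho(x')<\infty$ for $\rho$-a.e.\ $x$. As $n\le s$, it follows that
\[
r^{-n}\rho\{x':|x'-x|\le r\}\to0\quad\text{as }r\to0,\qquad\text{for $\rho$-a.e.\ }x.
\]
By Egorov's theorem, the convergence is uniform on each of a sequence of sets $K_1\subset K_2\subset\cdots$ with $\rho(K_i)\to1$.

Suppose that a piece $\nu$ carried by $K_i\times\R^d$ violates \eqref{local}. Apply Step B repeatedly, with $\lambda=2^{-j}\lambda_0$ for $j=0,1,\dots$. We obtain $(m_j,r_j)$-pieces $\nu_j\le\nu$ with $r_j\to0$. The product $\prod_j\big(1-C_0(2^{-j}\lambda_0)^{1/(8k)}\big)$ is positive, so $\inf_jm_jr_j^{-n}>0$. But the first marginal of $\nu_j$ is concentrated in a ball of radius $2r_j$ centered at a point of $K_i$. This contradicts the uniform convergence on $K_i$. Thus \eqref{local} holds for pieces carried by $K_i\times\R^d$. Restricting a general piece to $K_i\times\R^d$ and letting $i\to\infty$ proves \eqref{local} in general.

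Finally, divide $\R^d$ into half-open cubes $Q$ of side $r/\sqrt d$, and apply \eqref{local} to the restrictions of $\pi$ to $Q\times\R^d$. Two points of one cube are at distance less than $r$, so
\[
\lambda_0\sum_Q\rho(Q)^{q+1}\le r^{s+1}\cB_r(\pi).
\]
Each cube is within distance $r$ of a bounded number of cubes. By the Cauchy--Schwarz and Jensen inequalities,
\[
\Gamma_r(\rho)\le C\sum_Q\rho(Q)^2\le C\Big(\sum_Q\rho(Q)^{q+1}\Big)^{1/q}.
\]
This proves \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{thm_st}: Space-time estimate}\label{sec_st}

Let $\sigma$ be a bounded probability density supported in $\{|y|\le L\}$. Such a $\sigma$ satisfies the hypothesis of Proposition \ref{prop_static}. Since $\sigma$ is absolutely continuous, the optimal plan $\pi_t$ from $\rho_t$ to $\sigma$ is unique, and hence continuous in $t$. Define
\[
G(t):=\int x\cdot y\,d\pi_t=\frac12\int|x|^2\,d\rho_t+\frac12\int|y|^2\,d\sigma-\frac12d_2^2(\rho_t,\sigma).
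\]
This is the maximum of $\int x\cdot y\,d\pi$ over all couplings $\pi$ of $\rho_t$ and $\sigma$. Thus $|G(t)-G(t')|\le Ld_1(\rho_t,\rho_{t'})$, and $|G'|\le L\|u\|_\rho$ a.e. The next proposition extends the inequality of \cite[Theorem 1]{CCT19} to measure solutions with a stress and a singular force.

\begin{proposition}\label{prop_dyn}
Let $(\rho,u)$ be as in Theorem \ref{thm_st}, or let $\e=0$ and let $(\rho,u)$ be a weak solution of \eqref{agg}. Then $\cB(\pi_t)$ is locally integrable in time, and
\begin{equation}\label{dyn}
\e G''+\gamma G'\ge\cB(\pi_t)+\int F(x)\cdot y\,d\pi_t\qquad\text{in }\mathcal D'(0,T).
\end{equation}
\end{proposition}

\begin{proof}
We treat $\e>0$. For $\e=0$ the same proof applies on compact subintervals of $(0,T)$, with all terms that carry the factor $\e$ omitted.

\medskip
{\bf Step A.} Let $\eta(x)=c\exp(-\sqrt{1+|x|^2})$ have unit mass, and let $\eta_\delta:=\delta^{-d}\eta(\cdot/\delta)$. Then $|\nabla\eta_\delta|\le C_\delta\eta_\delta$. By a cut-off argument, $\eta_\delta(x-\cdot)$ is an admissible test function. Set
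\[
\rho^\delta:=\eta_\delta\star\rho>0,\qquad\rho^\delta u^\delta:=\eta_\delta\star(\rho u),\qquad\Sigma^\delta:=\eta_\delta\star(\rho u\otimes u+R)-\rho^\delta u^\delta\otimes u^\delta .
\]
Define the vector field $J^\delta$ by $J^\delta(x)\cdot e:=B(\rho;\eta_\delta(x-\cdot)e)$ for $e\in\R^d$. Then
\[
\|J^\delta\|_{L^1\cap L^\infty}\le C_\delta\iint|x-x'|^{-s}\,d\rho d\rho .
\]
The Cauchy--Schwarz inequality gives $\Sigma^\delta\ge0$ and $\rho^\delta|u^\delta|^2\le\eta_\delta\star(\rho|u|^2)$. Together with the bound on $\nabla\eta_\delta$, this shows that $\Sigma^\delta\in L^\infty(0,T;W^{1,1})$.

By the equations, $\rho^\delta$ and $\rho^\delta u^\delta$ are Lipschitz in $(x,t)$. So $u^\delta$ is locally Lipschitz, and $a^\delta:=\pa_tu^\delta+u^\delta\cdot\nabla u^\delta$ satisfies
\begin{equation}\label{moll}
\rho^\delta(\e a^\delta+\gamma u^\delta)=-\e\nabla\cdot\Sigma^\delta+J^\delta+\eta_\delta\star(\rho F)\qquad\text{a.e.}
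\end{equation}
In particular, $\rho^\delta a^\delta\in L^1(\R^d\times(0,T))$.

\medskip
{\bf Step B.} By the superposition principle \cite[Theorem 8.2.1]{AGS08}, there is a random curve $X_t$ with law $\rho_t^\delta$ at time $t$ and with $\dot X_t=u^\delta(X_t,t)$. Almost surely $\dot X$ is Lipschitz. Since $\rho^\delta_t$ is absolutely continuous, $\ddot X_t=a^\delta(X_t,t)$ for a.e.\ $t$, almost surely. Hence $\dot X$ and $\ddot X$ are integrable on the product of $(0,T)$ and the probability space.

Let $\cT_t^\delta$ be the Brenier map from $\rho_t^\delta$ to $\sigma$. It is the gradient of a convex function on $\R^d$, and $|\cT^\delta_t|\le L$. Let $G^\delta$ be defined like $G$, with $\rho^\delta$ in place of $\rho$. The variable $Y_t:=\cT^\delta_t(X_t)$ has law $\sigma$. So $G^\delta(t')\ge\bE[X_{t'}\cdot Y_t]$ for all $t'$, with equality at $t'=t$. For $h>0$ it follows that
\[
\e\frac{G^\delta(t+h)-2G^\delta(t)+G^\delta(t-h)}{h^2}+\gamma\frac{G^\delta(t+h)-G^\delta(t)}h
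\ge\bE\Big[\Big(\e\frac{X_{t+h}-2X_t+X_{t-h}}{h^2}+\gamma\frac{X_{t+h}-X_t}h\Big)\cdot Y_t\Big].
\]
As $h\to0$, the difference quotients of $X$ converge in $L^1$, locally in time, and $Y$ is bounded. Therefore, in distributions,
\[
\e(G^\delta)''+\gamma(G^\delta)'\ge\int\rho^\delta(\e a^\delta+\gamma u^\delta)\cdot\cT^\delta\,dx .
\]
We insert \eqref{moll}. The stress contributes $-\e\int(\nabla\cdot\Sigma^\delta)\cdot\cT^\delta\,dx\ge0$. To see this, mollify $\cT^\delta$, integrate by parts, and use that $\Sigma^\delta$ and the mollified $\nabla\cT^\delta$ are positive semidefinite. Applying Fubini's theorem to the other two terms, we get
\begin{equation}\label{dyndelta}
\e(G^\delta)''+\gamma(G^\delta)'\ge B(\rho_t;\eta_\delta\star\cT_t^\delta)+\int F\cdot(\eta_\delta\star\cT_t^\delta)\,d\rho_t .
\end{equation}
The integrand of $B$ in \eqref{dyndelta} is nonnegative, because $\eta_\delta\star\cT^\delta_t$ is monotone.

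\medskip
{\bf Step C.} We let $\delta\to0$. Clearly $G^\delta\to G$ uniformly. Fix $t$, and let $Z$ and $\zeta$ be independent with laws $\rho_t$ and $\eta$. Let $\pi^\delta_t$ be the law of $(Z,\cT_t^\delta(Z+\delta\zeta))$. The law of $(Z+\delta\zeta,\cT^\delta_t(Z+\delta\zeta))$ is the optimal plan from $\rho_t^\delta$ to $\sigma$. By stability and uniqueness of optimal plans, $\pi_t^\delta\to\pi_t$ narrowly.

The last term in \eqref{dyndelta} equals $\int F(x)\cdot y\,d\pi^\delta_t$. It converges to $\int F(x)\cdot y\,d\pi_t$, since the first marginal is fixed, $F\in L^1(\rho_t)$ and $|y|\le L$. It is also bounded by $L\|F\|_\rho$.

Next, let $\kappa:[0,\infty)\to[0,1]$ be continuous and vanish near $0$. By nonnegativity of the integrand,
\[
B(\rho_t;\eta_\delta\star\cT^\delta_t)\ge\frac12\iint\kappa(|x-x'|)\frac{(y-y')\cdot(x-x')}{|x-x'|^{s+2}}\,d\pi_t^\delta d\pi^\delta_t .
\]
The integrand on the right is bounded and continuous for $|y|,|y'|\le L$. Letting $\delta\to0$ and then $\kappa\uparrow\mathbf 1_{(0,\infty)}$, we find $\liminf_{\delta\to0} B(\rho_t;\eta_\delta\star\cT_t^\delta)\ge\cB(\pi_t)$. Fatou's lemma in time now gives \eqref{dyn}.
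\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_st}]
Let $\sigma$ be the uniform probability measure on the unit ball. Proposition \ref{prop_static} gives $\cM(\rho_t)\le C\cB(\pi_t)$ for a.e.\ $t$. Test \eqref{dyn} with $\chi\in\cC_c^\infty(0,T)$ such that $0\le\chi\le1$ and $\int|\chi'|\,dt\le2$. This yields
\[
\int_0^T\chi\,\cB(\pi_t)\,dt\le2\e\|G'\|_{L^\infty}+\gamma\int_0^T|G'|\,dt+\int_0^T\|F\|_\rho\,dt .
\]
It remains to use $|G'|\le\|u\|_\rho$ and the bound on $F$, and to let $\chi\uparrow1$.
\end{proof}

\section{Proof of Theorem \ref{thm_lim}: Large friction limit}\label{sec_lim}

Set $H_0^\e:=E_0^\e-\cU^1(\rho_0^\e)$. By \eqref{data}, $\cU^1(\rho_0^\e)$ is bounded, so $\e H_0^\e\to0$. We may thus assume $\e H_0^\e\le1$. The energy inequality alone gives no uniform bound, because $H_0^\e$ may diverge. We obtain one by combining it with Theorem \ref{thm_st}.

\begin{lemma}\label{lem_unif}
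For $0<t\le T$ we have
\begin{gather}
\int_0^T\cM(\rho^\e)\,d\tau\le C,\qquad\int_0^T\cK^\e\,d\tau\le C\e(H_0^\e+1),\label{u1}\\
\int_t^T\|u^\e\|_{\rho^\e}^2\,d\tau\le C\big(H_0^\e e^{-\gamma t/(2\e)}+t^{-1/q}\big),\qquad
\int_0^t\|u^\e\|_{\rho^\e}\,d\tau\le C\Big(\sqrt{\e H_0^\e}+t^{\frac1{2(k+1)}}\Big).\label{u2}
\end{gather}
\end{lemma}

\begin{proof}
We drop the superscript $\e$ and put $H:=\cK+\cU(\rho)-\cU^1(\rho)\ge0$. By \eqref{split},
\[
\Big|\frac d{dt}\cU^1(\rho)\Big|\le C\|u\|_\rho\le\frac\gamma\e\cK+C.
\]
So Definition \ref{def_diss}(iii) gives, in the sense of measures,
\begin{equation}\label{Hineq}
H'+\frac\gamma\e\cK\le C,\qquad H(0+)\le H_0 .
\end{equation}
We use the right-continuous representative of $H$. From \eqref{Hineq} we read off the second bound in \eqref{u1}, and also
\begin{equation}\label{Hdiss}
\e\|u\|_\rho\le\sqrt{2\e H}\le C,\qquad\int_t^T\|u\|_\rho^2\,d\tau\le C(H(t)+1).
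\end{equation}

Let $N:=1+\int_0^T\|u\|_\rho\,dt$, which is finite for each $\e$. Theorem \ref{thm_st} and \eqref{SM} give
\begin{equation}\label{MN}
\int_0^T\big(S_1(\rho)^q+\cM(\rho)\big)\,dt\le CN .
\end{equation}
Since $\cK\ge H-S_1(\rho)$, it follows from \eqref{Hineq} that
\[
H(t)\le H_0e^{-\gamma t/\e}+I(t),\qquad I(t):=\frac\gamma\e\int_0^te^{-\gamma(t-\tau)/\e}\big(S_1(\rho_\tau)+C\e\big)\,d\tau .
\]
Young's convolution inequality gives $\|I\|_{L^q(0,T)}\le CN^{1/q}$. By \eqref{Hineq}, $H(t)\le H(t')+CT$ for $t'<t$. Averaging over $t'\in(t/2,t)$, we get
\begin{equation}\label{Hdecay}
H(t)\le H_0e^{-\gamma t/(2\e)}+C(N/t)^{1/q}.
\end{equation}

Put $t_j:=2^{-j}t$, and apply the Cauchy--Schwarz inequality on each interval $(t_j,t_{j-1})$. By \eqref{Hdiss} and \eqref{Hdecay},
\[
\int_0^t\|u\|_\rho\,d\tau\le C\sum_{j\ge1}\sqrt{t_j}\Big(\sqrt{H_0}\,e^{-\gamma t_j/(4\e)}+(N/t_j)^{\frac1{2q}}\Big)\le C\sqrt{\e H_0}+CN^{\frac1{2q}}t^{\frac1{2(k+1)}} .
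\]
For $t=T$ this implies $N\le C+CN^{1/(2q)}$, and hence $N\le C$. The remaining claims now follow from \eqref{Hdiss}--\eqref{Hdecay} and the last display.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lim}]
{\bf Step A.} The continuity equation gives $d_2(\rho_t^\e,\rho_{t'}^\e)\le\int_{t'}^t\|u^\e\|_{\rho^\e}\,d\tau$ for $t'<t$. Note that $H_0^\e e^{-\gamma t/(2\e)}\le C\e H_0^\e/t$. By \eqref{u2}, the second moments are bounded, and the curves $\rho^\e$ are equicontinuous on $[0,T]$ up to the vanishing error $C\sqrt{\e H_0^\e}$.

By the Arzel\`a--Ascoli theorem, a subsequence converges to a curve $\rho$ in $d_1$, uniformly on $[0,T]$. By \eqref{u2}, \cite[Theorem 5.4.4]{AGS08} and a diagonal argument, we may also assume that $\rho^\e u^\e\to\rho u$ narrowly on $[\tau,T]\times\R^d$ for each $\tau>0$. Lower semicontinuity gives
\[
\int_t^T\|u\|_\rho^2\,d\tau\le Ct^{-1/q},\qquad d_2(\rho_t,\rho_0)\le Ct^{\frac1{2(k+1)}}.
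\]
A dyadic sum shows that $\|u\|_\rho\in L^1(0,T)$. The continuity equation passes to the limit, and so $\rho\in\cC([0,T];\cP_2)$.

\medskip
{\bf Step B.} By \eqref{SM}, \eqref{u1} and Fatou's lemma,
\begin{equation}\label{noconc}
\|S_\ell(\rho^\e)\|_{L^q(0,T)}+\|S_\ell(\rho)\|_{L^q(0,T)}\le C\ell^\beta\qquad\text{for }0<\ell\le1 .
\end{equation}
Split $g=(g-g(\ell))_++\min\{g,g(\ell)\}$. The cross terms produced by the first kernel in $\|\rho^\e-\rho\|_g^2$ are nonpositive, and the second kernel is Lipschitz. Using also \eqref{split}, we obtain
\[
\|\rho^\e-\rho\|_g^2+|\cU(\rho^\e)-\cU(\rho)|\le C\big(S_\ell(\rho^\e)+S_\ell(\rho)+\ell^{-s-1}d_1(\rho^\e,\rho)\big).
\]
We let $\e\to0$ and then $\ell\to0$, and find that the left side tends to $0$ in $L^q(0,T)$. Moreover, $\cK^\e\to0$ in $L^1(0,T)$ by \eqref{u1}.

\medskip
{\bf Step C.} Fix $\xi\in\cC_c^\infty(\R^d;\R^d)$. In the integrand of $B(\rho^\e;\xi)$, insert a continuous cut-off which vanishes for $|x-x'|\le\ell/2$ and equals $1$ for $|x-x'|\ge\ell$. The resulting integrand is bounded and continuous, and the error is at most $\|\nabla\xi\|_{L^\infty}S_\ell(\rho^\e)$. The same holds for $\rho$. By \eqref{noconc},
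\[
B(\rho^\e;\xi)\to B(\rho;\xi)\qquad\text{in }L^q(0,T).
\]
The first two terms in \eqref{mom} tend to zero in distributions, by \eqref{u2} and \eqref{u1} respectively.

The term containing $V$ clearly converges. Since $\rho^\e$ converges uniformly in time, the measures $\rho^\e_t\otimes(\rho^\e_tu^\e_t)\,dt$ converge narrowly to $\rho_t\otimes(\rho_tu_t)\,dt$ on $[\tau,T]\times\R^{2d}$. This handles the alignment term, and so \eqref{mom} holds in the limit with $\e=0$.

The same convergence shows that $\int_{t_1}^{t_2}\cA\,dt$ is lower semicontinuous. Indeed, it is the supremum, over continuous compactly supported vector fields $\psi(x,y,t)$, of
\[
\int_{t_1}^{t_2}\iint\phi(x-y)\Big(\psi\cdot(u(x)-u(y))-\frac12|\psi|^2\Big)\,d\rho(x) d\rho(y)\,dt .
\]
Along a further subsequence, $\cE^\e(t)\to\cU(\rho_t)$ for a.e.\ $t$, by Step B. Since $2\cK^\e/\e\ge\|u^\e\|_{\rho^\e}^2$, we obtain \eqref{enlim} for a.e.\ $t_1<t_2$. It extends to all $t_2>t_1$ by lower semicontinuity of $\cU$.
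\end{proof}

\begin{remark}\label{rmk_exist}
The same argument applies with $\e$ fixed, to a sequence of dissipative solutions with bounded initial energies, second moments and parameters $\theta$. Then $\cK$ is bounded, and Theorem \ref{thm_st} gives \eqref{noconc}. We define $\cK$ and $\rho u\otimes u+R$ for the limit as weak-$*$ limits, and $R\ge0$ by convexity. So the limit is again a dissipative solution. Applying this to the solutions of \cite{Bou93}, with regularized data and $\Theta\to0$, gives a global dissipative solution with $\theta=0$ for $d=3$, $s=1$, $V=\phi=0$ and any $(\rho_0,u_0)$ of finite energy and second moment. Its stress $R$ need not vanish.
\end{remark}

\section{Proof of Theorem \ref{thm_id}: Identification of the limit}\label{sec_id}

Let $(\rho,u)$ be a weak solution of \eqref{agg}. By approximation and dominated convergence, for a.e.\ $t$ we have
\begin{equation}\label{darcy}
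B(\rho;\xi)=\int\xi\cdot(\gamma u-F)\,d\rho\qquad\text{for all Lipschitz }\xi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_id}\,(i)]
Take $\sigma=\rho_0$ in Section \ref{sec_st}. Set
\[
\omega(t):=\frac12d_2^2(\rho_t,\rho_0),\qquad Z(t):=\int_0^t\|u\|_\rho\,d\tau\ge d_2(\rho_t,\rho_0).
\]
We subtract \eqref{dyn}, with $\e=0$, from \eqref{darcy} with $\xi(x)=x$. This gives
\[
\gamma\omega'\le\frac12\iint|x-x'|^{-s}\,d\rho d\rho-\cB(\pi_t)+\int F(x)\cdot(x-y)\,d\pi_t .
\]
In the first two terms on the right, the pairs with $|x-x'|\ge\ell$ contribute at most $\ell^{-s-1}\int|x-y|\,d\pi_t\le\ell^{-s-1}Z(t)$. The other pairs contribute at most $S_\ell(\rho_t)-\cB_\ell(\pi_t)$. The function $\omega$ is absolutely continuous and nonnegative, with $\omega(0)=0$. Hence, for $0<\ell\le1$,
\begin{equation}\label{layer}
\frac1\tau\int_0^\tau\big(\cB_\ell(\pi_t)-S_\ell(\rho_t)\big)\,dt\le C\Big(\ell^{-s-1}Z(\tau)+\frac{Z(\tau)^2}\tau\Big).
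\end{equation}
By \eqref{key} and \eqref{SM}, $S_\ell\le C\ell^\beta\cB_\ell^{1/q}$. The exponent conjugate to $q$ is $k+1$, so Young's inequality gives
\begin{equation}\label{coer}
\cB_1-S_1\ge cS_1^q-C,\qquad\cB_\ell-S_\ell\ge S_\ell-C\ell^{k-s}.
\end{equation}

We first show that $\|u\|_\rho\in L^2(0,T)$. Put $Y(\tau):=1+Z(\tau)^2/\tau$. By \eqref{layer} and \eqref{coer}, the mean of $S_1(\rho)$ over $(0,\tau)$ is at most $CY(\tau)^{1/q}$. We average \eqref{enlim} over $t_1\in(0,\tau)$ and use \eqref{split} to get
\begin{equation}\label{dissY}
\int_\tau^T\|u\|_\rho^2\,dt\le CY(\tau)^{1/q}.
\end{equation}
The dyadic decomposition of $(0,\tau)$ then yields
\[
Z(\tau)\le C\sqrt\tau\sum_{j\ge1}2^{-j/2}\,Y(2^{-j}\tau)^{1/(2q)}.
\]
Suppose that $Y(\tau)\le\Lambda(T/\tau)^a$ on $(0,T]$, with $\Lambda\ge1$ and $0\le a\le1$. The last display gives $Y(\tau)\le C_*\Lambda^{1/q}(T/\tau)^{a/q}$, where $C_*\ge1$ does not depend on $a$ or $\Lambda$. The supposition holds for $a=1$, because $Z$ is bounded. Iterating, we find $Y\le C_*^{k+1}$. By \eqref{dissY}, $\|u\|_\rho\in L^2(0,T)$.

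It follows that $Z(\tau)^2\le\tau\int_0^\tau\|u\|_\rho^2\,dt=o(\tau)$ as $\tau\to0$. Now \eqref{split}, \eqref{layer} and \eqref{coer} imply
\[
\limsup_{\tau\to0}\frac1\tau\int_0^\tau\cU(\rho_t)\,dt\le\cU^\ell(\rho_0)+C\ell^{k-s}\le\cU(\rho_0)+C\ell^{k-s}.
\]
We average \eqref{enlim} over $t_1\in(0,\tau)$, and let $\tau\to0$ and then $\ell\to0$. This gives \eqref{enlim} with $t_1=0$.
\end{proof}

With part (i) at hand, part (ii) follows from the modulated energy argument of \cite{Choi,Sf20}. We give it in the form needed for measures.

\begin{proof}[Proof of Theorem \ref{thm_id}\,(ii)]
Let $(\bar\rho,\bar u)$ be the strong solution. Set
\[
E:=-\nabla g\star\rho,\qquad\bar E:=-\nabla g\star\bar\rho,\qquad\bar F:=F[\bar\rho,\bar u],\qquad\Phi:=\frac12\|\rho-\bar\rho\|_g^2 .
\]
Since $\bar\rho\in L^1\cap L^\infty$, the function $|\nabla g|\star\bar\rho$ is bounded. Mollifying $g$ and using the two continuity equations, we obtain
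\[
\frac d{dt}\iint g\,d\rho d\bar\rho=-\int\bar E\cdot u\,d\rho-\int E\cdot\bar u\,d\bar\rho,\qquad\frac12\frac d{dt}\iint g\,d\bar\rho d\bar\rho=-\int\bar E\cdot\bar u\,d\bar\rho .
\]
Also, $\int F\cdot u\,d\rho=-\frac12\frac d{dt}\iint V\,d\rho d\rho-\cA$. Combining these identities with part (i) gives
\[
\Phi(t)\le\int_0^t\Big(\int(F-\gamma u+\bar E)\cdot u\,d\rho+\int(E-\bar E)\cdot\bar u\,d\bar\rho\Big)d\tau .
\]
Expanding the quadratic form $B$ and using \eqref{darcy}, we have
\[
B(\rho-\bar\rho;\bar u)=-\int(F-\gamma u+\bar E)\cdot\bar u\,d\rho-\int(E-\bar E)\cdot\bar u\,d\bar\rho .
\]
Since $\bar E=\gamma\bar u-\bar F$, we conclude that
\begin{equation}\label{ws}
\Phi(t)+\gamma\int_0^t\|u-\bar u\|_\rho^2\,d\tau\le\int_0^t\Big(\int(F-\bar F)\cdot(u-\bar u)\,d\rho-B(\rho-\bar\rho;\bar u)\Big)d\tau .
\end{equation}

For smooth $\mu$ and $h:=g\star\mu$, we have $-\Delta h=c_d\mu$ and $\int|\nabla h|^2\,dx=c_d\|\mu\|_g^2$. Integration by parts gives
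\[
c_dB(\mu;\bar u)=\int\Big(\frac12|\nabla h|^2\,\nabla\cdot\bar u-\nabla\bar u:\nabla h\otimes\nabla h\Big)dx .
\]
Hence $|B(\mu;\bar u)|\le C\|\nabla\bar u\|_{L^\infty}\|\mu\|_g^2$. This bound extends to $\mu=\rho-\bar\rho$ by mollification. Indeed, the energies of the mollified $\rho$ and $\bar\rho$ converge, so their short-range parts are uniformly small, and $B$ converges as in Step C of Section \ref{sec_lim}.

Next, with $v:=u-\bar u$,
\[
(F-\bar F)(x)=\int\phi(x-y)(v(y)-v(x))\,d\rho(y)+\int\big(\phi(x-y)(\bar u(y)-\bar u(x))-\nabla V(x-y)\big)\,d(\rho-\bar\rho)(y).
\]
The first term makes a nonpositive contribution to \eqref{ws}. The second is bounded by $Cd_1(\rho,\bar\rho)$. Since $\bar u$ is Lipschitz and the initial data agree, \cite[Proposition 3.1]{Choi} (see also \cite{FK19}) gives
\[
d_1^2(\rho_t,\bar\rho_t)\le C\int_0^t\|v\|_\rho^2\,d\tau .
\]
Therefore $\Xi(t):=\Phi(t)+\frac\gamma2\int_0^t\|v\|_\rho^2\,d\tau$ satisfies $\Xi(t)\le C\int_0^t\Xi\,d\tau$. Gr\"onwall's lemma yields $\rho=\bar\rho$ and $\rho u=\bar\rho\bar u$. All subsequential limits in Theorem \ref{thm_lim} thus coincide, and the whole family converges.
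\end{proof}

\end{document}
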